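\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\STr{\mathop{\rm STr}\nolimits}
\def\im{\mathop{\rm im}\nolimits}
\def\grad{\mathop{\rm grad}\nolimits}
\def\cA{{\cal A}}\def\cE{{\cal E}}\def\cF{{\cal F}}\def\cG{{\cal G}}
\def\cL{{\cal L}}\def\cN{{\cal N}}\def\cS{{\cal S}}\def\cV{{\cal V}}
\def\bA{{\mathbb A}}\def\bF{{\mathbb F}}\def\bD{{\mathbb D}}\def\bd{{\bf d}}

\begin{document}

\begin{center}
{\LARGE\bf A gauge invariant and generally covariant\\[.2cm]
non-Abelian Chern-Simons action for D-branes}\\[.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We construct a local single-trace Chern-Simons action for $N$ coincident
D$p$-branes that is invariant under R-R, NS-NS and massive gauge
transformations and under all infinitesimal spacetime diffeomorphisms. The
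invariance holds to all orders in the world volume fields and their
commutators, and no isometries are assumed. The leading term is the action of
Myers. Further terms cannot be avoided: for $N\geq2$ and $p\leq6$ no
transformation of the matrices makes the symmetrised trace action NS-NS
invariant. The transformations we obtain close off shell and also preserve a
completion of the Born-Infeld action. In flat space they give the all-order
Lorentz transformation of matrix coordinates whose existence was conjectured
by Brecher, Koerber, Ling and Van Raamsdonk.
\end{abstract}

\section{Introduction}

The light bosonic fields on $N$ coincident D$p$-branes are a $U(N)$ vector
$V_a$ and Hermitian matrices $X^i$, which take the place of the transverse
coordinates. Their coupling to the R-R potentials is usually written as
\cite{Myers,TvR}
\begin{equation}
S_M=\int\STr\Bigl(P\bigl[e^{i\,\iota_X\iota_X}\cA\bigr]\,e^F\Bigr)
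     +m\int\omega(V),\qquad \cA=Ce^B. \label{myers}
\end{equation}
The pullback $P$ contains covariant derivatives, the background fields are
Taylor expanded in $X^i$, and $\STr$ is the symmetrised trace. The
Chern-Simons form $\omega$ accompanies the Romans mass $m$ \cite{GHT}. A brane
action ought to respect the gauge symmetries of the supergravity to which it
couples, but none of these is manifest in (\ref{myers}).

The R-R transformations are well understood, and (\ref{myers}) is exactly
invariant under them \cite{OO,Cio,AST,Adam}. Adam, Gheerardyn, Janssen and
Lozano \cite{AGJL} treated them together with the massive and NS-NS
transformations. Their argument for NS-NS invariance needs the transverse
directions to be isometries. They attributed this restriction to the lack of
general covariance of (\ref{myers}), and expected a covariant action to contain
new terms that would remove it.

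Adam, Ill\'an and Janssen \cite{AIJ} then used T-duality to argue that
$\delta B=d\Sigma$ must be accompanied by
\begin{equation}
\delta V_a=-\Sigma_a-\Sigma_iD_aX^i,\qquad
\delta X^i=i\,\Sigma_j[X^j,X^i], \label{aij}
\end{equation}
and concluded that no new terms are needed. In their calculation the factors
of $\delta X^i$ are separate entries of the symmetrised trace. This differs
from an actual variation of the matrices by terms with additional commutators.
Howe, Lindstr\"om and Wulff \cite{HLW} obtained an action with all the gauge
symmetries and with general covariance, in the approximation in which matrices
are replaced by functions and commutators by Poisson brackets. For actual
matrices, NS-NS invariance has been examined at low orders in $X$
\cite{Alex,Ferrari}.

General covariance beyond that approximation is a long-standing problem. De
Boer and Schalm \cite{dBS} showed that the transformation of $X^i$ has to
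involve the metric. Following \cite{vR}, Brecher, Furuuchi, Ling and Van
Raamsdonk \cite{BFLV} traded $X^i$ for a matrix-valued field on the transverse
space, and wrote D0-brane actions invariant under spatial diffeomorphisms.
Their construction presupposes a consistent transformation rule, which they
verified to order $X^4$. Transformations mixing world volume and transverse
directions are harder. Even for boosts of D0-branes in flat space, the rule
found in \cite{BKLV} stops at second order in commutators, and its existence to
all orders is left as a conjecture. A flat space action has recently been
reconstructed from disk amplitudes \cite{Jejjala}, but that work does not
address the coupling to general backgrounds.

The purpose of this paper is to solve these problems together, to all orders.
We use coordinates $x^\mu=(\sigma^a,y^i)$ and assume that the metric induced on
$W=\{y=0\}$ is non-degenerate. The background is otherwise arbitrary. Like
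(\ref{myers}), our expressions are formal power series in $X$ and $V$. We call
such a series \emph{local} if each order is a finite sum of ordered products of
$X$, $V$ and their derivatives, with $N$-independent coefficients built from
finitely many derivatives of the background fields and gauge parameters on $W$.
We shall prove that for every $p$ there are a local single-trace action $S$ and
local transformations of $X$ and $V$, independent of $C$ and $m$, with the
following properties.
\begin{enumerate}
\item[(i)] $S$ is invariant under infinitesimal $U(N)$, R-R, NS-NS and massive
gauge transformations, and under all infinitesimal spacetime diffeomorphisms.
\item[(ii)] On $X$ and $V$ the diffeomorphisms and NS-NS transformations close
off shell, up to $U(N)$ gauge transformations. Transverse translations shift
$X^i$ by multiples of the unit matrix, so the expansion point $y=0$ plays no
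preferred role.
\item[(iii)] $S$ equals $S_M$ plus terms with $2,4,\dots$ excess commutators,
as defined in (\ref{excess}). These terms vanish for diagonal matrices. To
leading order the NS-NS transformation is (\ref{aij}).
\end{enumerate}
The action and the transformations are given by explicit recursions.

Two ingredients are borrowed. One is the use of matrix-valued fields on
spacetime \cite{vR,BFLV,BKLV}. The other is the description of the R-R coupling
by a Chern character \cite{AST}, which we put in a form modelled on that of
Mathai and Quillen \cite{MQ}. The main new step is a covariant way of reducing
the spacetime fields to exactly $X^i$ and $V_a$, in which no obstruction can
arise at any order.

In section 2 we show that (\ref{myers}) has to be corrected. In section 3 we
write an invariant functional of spacetime fields, and in section 4 we remove
its superfluous degrees of freedom. Section 5 identifies the world volume fields
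and proves (i) and (ii). Section 6 proves (iii), computes the first correction
in an example and treats the Born-Infeld action. We conclude in section 7.
Conventions are collected in appendix A.

\section{NS-NS transformations and the symmetrised trace}

Take $p\leq6$, $m=0$, a flat metric and a periodic world volume, with
\begin{equation}
C=c(y^3)\,d\sigma^0\cdots d\sigma^p,\qquad B=b\,dy^1dy^2. \label{test}
\end{equation}
For constant $b$ this $B$-field is pure gauge. At $b=0$ the Lagrangian of
(\ref{myers}) is $\Tr c(X^3)$, for arbitrary $X(\sigma)$ and $V(\sigma)$. For
constant $X$ and $V=0$ it is, for any $b$,
\begin{equation}
L_M=\Tr c(X^3)-ib\Tr\bigl(c(X^3)[X^1,X^2]\bigr). \label{LM}
\end{equation}
Now let $N=2$, denote the Pauli matrices by $\tau^i$, and choose
\begin{equation}
X^i=\varrho\,\tau^i\quad(i=1,2,3),\qquad c(s)=s^3-3\varrho^2s, \label{sphere}
\end{equation}
with the other fields zero. Since $c'(X^3)=0$, the action at $b=0$ is
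stationary under every variation of $X$ and $V$. On the other hand
$c(X^3)=-2\varrho^3\tau^3$, so that
\begin{equation}
L_M=-8b\varrho^5. \label{fail}
\end{equation}
The variation with $b$ therefore cannot be cancelled by any $\delta X$ and
$\delta V$, even non-local or R-R dependent ones. For $N>2$ the same follows by
padding $X^3$ with eigenvalues $\varrho$ and the other matrices with zeros.

Nor does a cancellation against the rest of the action help. Let $S'$ be any
functional, independent of $C_{p+1}$, for which (\ref{sphere}) is stationary at
$b=0$. An example is the Yang-Mills potential together with the flux term of the
dielectric effect \cite{Myers}. If $c$ is replaced by $\lambda c$, the
configuration is stationary for the total action for every $\lambda$. By
(\ref{fail}), the derivative of that action with respect to $b$ vanishes for at
most one $\lambda$. Thus the coupling to $C_{p+1}$ itself must be modified.

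\section{Gauge invariance of a spacetime action}

\subsection{The spacetime fields}

A single brane at $W$ can be described by the function $\Phi_0$ equal to half
the squared geodesic distance from $W$. The normal geodesics identify a
neighbourhood of $W$ with its normal bundle, whose projection we call $\pi$. By
the Gauss lemma $e=\grad\Phi_0$ is the Euler vector field of this bundle, and
$g(e,e)=2\Phi_0$. On $W$ the vector $e$ vanishes and $\nabla e$ is the
orthogonal projector onto the normal space. The Taylor series of a form around
$W$ is a sum of eigenvectors of the Lie derivative $\cL_e$. We call the
eigenvalue $0,1,2,\dots$ the \emph{weight}.

There is an Abelian gauge field $\cV_0$ near $W$ with
\begin{equation}
\iota_e\cF_0=0,\qquad y^i\cV_{0i}=0,\qquad \cV_{0a}|_W=0,
\qquad\mbox{where }\ \cF_0=d\cV_0+B. \label{V0}
\end{equation}
Indeed $-\cL_e^{-1}\iota_eB$ obeys the first and third conditions, and the
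second is reached by adding $d\lambda$ for a unique series $\lambda$ with
$\lambda|_W=0$.

For $N$ branes we introduce a Hermitian matrix scalar $\Phi$ and a $U(N)$ gauge
field $\cV_\mu$ on spacetime, both given as Taylor series in $y$. We write
$u=(\Phi,\cV)$, and expand everything around $u_0=(\Phi_0,\cV_0)$ times the
unit matrix. Diffeomorphisms, NS-NS transformations and spacetime $U(N)$
transformations act by
\begin{equation}
\delta\Phi=\cL_\xi\Phi+i[\Phi,\chi],\qquad
\delta\cV=\cL_\xi\cV-\Sigma+D\chi. \label{bulk}
\end{equation}
There is no ordering problem here, since $\xi$ and $\Sigma$ are evaluated at
ordinary points. The combination $\cF=d\cV+i\cV^2+B$ is NS-NS invariant.

The brane lies where the gradient of $\Phi$ vanishes, but only $9-p$ components
of the gradient are independent. To select them covariantly we pass to the
bundle $\tilde M$ of $(p+1)$-planes $\Pi$ in the tangent spaces of spacetime
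$M$. It has coordinates $(\sigma^a,y^i,z^i_a)$, where $\Pi$ is spanned by
$t_a=\partial_a+z^i_a\partial_i$ and annihilated by
$\theta^i=dy^i-z^i_ad\sigma^a$. Define
\begin{equation}
Y^A=(Y^i,Y^i_a),\qquad Y^i=\theta^i_\mu D^\mu\Phi,\qquad
Y^i_a=\theta^i_\mu\,t_a^\nu\,D_\nu D^\mu\Phi, \label{Y}
\end{equation}
where $D$ contains $\cV$ and the Levi-Civita connection. This is an NS-NS
invariant, adjoint-valued section of the natural bundle
$\cE=TM/\Pi\oplus{\rm Hom}(\Pi,TM/\Pi)$ over $\tilde M$. The rank of $\cE$ is
$r=\dim\tilde M-p-1$. At $u_0$ the stated properties of $e$ give
\begin{equation}
Y_0^i=y^i+O(2),\qquad Y^i_{0\,a}=z^i_a+O(y)+O(2), \label{Y0}
\end{equation}
where $O(2)$ means second order in $(y,z)$. So $Y_0$ has a simple zero at
$y=z=0$, the set of tangent planes of $W$, and its Jacobian there is triangular
with unit diagonal.

\subsection{The action and its variation}

Introduce anticommuting coordinates $\psi_A$ on the dual of $\cE$, with
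commuting differentials $k_A$. The exterior derivative becomes
$\bd=d+k_A\,\partial/\partial\psi_A$. The superconnection $\bA=\cV+\psi_AY^A$
has curvature
\begin{equation}
\bF=\bd\bA+i\bA^2=d\cV+i\cV^2+k_AY^A-\psi_A\bigl(dY^A+i[\cV,Y^A]\bigr)
+\tfrac i2\psi_A\psi_B[Y^A,Y^B]. \label{curv}
\end{equation}
Let $\bF_t$ be the curvature of $\bA_t=t\cV+\psi_AY^A$. We define
\begin{equation}
I[Y,\cV]=\int_\cE\Bigl(\cA\,\Tr e^{\bF}
+m\int_0^1dt\,\Tr\bigl(\cV e^{\bF_t}\bigr)\Bigr). \label{I}
\end{equation}
The symbol $\int_\cE$ denotes the integral over $\tilde M$, $\psi$ and $k$,
defined in appendix A. At each order the $k$-integral gives finitely many
derivatives of $\delta(Y_0)$, so $I$ is a local integral over $W$. Total
derivatives with respect to any of the variables integrate to zero.

Let us vary $Y$ and $\cV$ independently. With $\bD=\bd+i[\bA,\cdot\,]$, the
identities $\delta\bF=\bD\delta\bA$ and $\bD\bF=0$ give the usual transgression
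formulae
\begin{align}
\delta\Tr e^\bF&=\bd\Tr\bigl(\delta\bA\,e^\bF\bigr),\nonumber\\
\delta\int_0^1dt\,\Tr\bigl(\cV e^{\bF_t}\bigr)&=\Tr\bigl(\delta\bA\,e^\bF\bigr)
-\Tr\bigl(\psi_A\delta Y^Ae^{\bF_t}\bigr)\big|_{t=0}+\bd(\dots).
\end{align}
At $t=0$ every differential on $\tilde M$ in $\bF_t$ comes with a $\psi$. The
part of the $t=0$ term with $r$ factors of $\psi$ thus has form degree at most
$r-1<\dim\tilde M$, and does not contribute. Integrating by parts,
\begin{equation}
\delta I=\int_\cE\Bigl(\Tr e^\bF\;\delta\cA
+\Tr\bigl(\delta\bA\,e^\bF\bigr)\,(d\cA+m)\Bigr). \label{master}
\end{equation}

All gauge invariances follow from (\ref{master}) and $\bd\Tr e^\bF=0$. For an
R-R transformation $\delta\cA=d\Lambda$ and $\delta\bA=0$, so the integrand is
exact. For a $U(N)$ transformation $\delta\bA=\bD\chi$, and the exact form
$\bd\Tr(\chi e^\bF)$ multiplies the closed form $d\cA+m$. For an NS-NS
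transformation, including its massive part, $\delta\bA=-\Sigma$ and
$\delta\cA=d\Sigma\,\cA+m\Sigma$. Hence
\begin{equation}
\delta I=\int_\cE\Tr e^\bF\,
\bigl(d\Sigma\,\cA+m\Sigma-\Sigma\,d\cA-m\Sigma\bigr)
=\int_\cE\Tr e^\bF\,d(\Sigma\cA)=0.
\end{equation}
Finally, a vector field $\xi$ lifts naturally to $\tilde M$ and $\cE$, and so to
the space with coordinates $(x,z,\psi)$. The integrand of (\ref{I}) changes by
its Lie derivative along the lift, which is a total derivative. Therefore $I$
has all the symmetries listed in (i).

\subsection{The Myers action as a special value}

Evaluate (\ref{I}) on
\begin{equation}
Y_M=\bigl(y^i-X^i(\sigma),\ z^i_a-Z^i_a(\sigma)\bigr),\qquad
\cV=V=V_a(\sigma)d\sigma^a, \label{YM}
\end{equation}
with arbitrary matrices $Z^i_a$. The differentials $dz^i_a$ occur only in the
terms $\psi^a_idz^i_a$, so saturating them uses up all the $\psi_i^a$. The
integral over $z$ then sets $k^a_i=0$, and $Z$ drops out. For the remaining
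variables we use the identity
\begin{equation}
\int\cA\;e^{k_i(y^i-v^i)-\psi_i(dy^i-\eta^i)}
=\int_W\cA\big|_{y=v,\ dy=\eta}, \label{gen}
\end{equation}
valid for commuting $v^i$ and anticommuting $\eta^i$. Differentiating with
respect to $\eta$ shows that an insertion of $\psi_i\psi_j$ replaces $\cA$ by
$\iota_i\iota_j\cA$. The last term of (\ref{curv}) thus acts as
$i\,\iota_X\iota_X$. The exponential of a sum of matrices expands into
symmetrised products of the summands. We may therefore put $v=X$ and $\eta=DX$
in (\ref{gen}) under a symmetrised trace, which gives the first term of
(\ref{myers}). In the mass term the $dy^i$ use up all the $\psi_i$, leaving
$m\,\omega(V)$. So, exactly,
\begin{equation}
I[Y_M,V]=S_M. \label{IM}
\end{equation}

This locates the failure found in section 2. The functional $I$ is invariant,
but the family (\ref{YM}) is not preserved by the symmetries. We need a family
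of the same size that is.

\section{Covariant elimination of the extra fields}

On the space of fields $u$ consider the vector field $\cG$ with components
\begin{equation}
\cG^\Phi=\tfrac12D^\mu\Phi\circ D_\mu\Phi-\Phi,\qquad
\cG^\cV_\nu=D^\mu\Phi\circ\cF_{\mu\nu}, \label{G}
\end{equation}
where $a\circ b=\frac12(ab+ba)$. It is covariant under (\ref{bulk}), and it
vanishes at $u_0$. For one brane, $\cG=0$ consists of the eikonal equation and a
radial condition on the gauge field. We do not impose these equations on
matrices, because their linearisation is not surjective and obstructions could
appear at every order. We ask instead for a submanifold to which $\cG$ is
\emph{tangent}. This is a formal version of the centre manifold of a dynamical
system \cite{Carr}. We prove everything that we need about it.

\subsection{The linear problem}

Put $u=u_0+(\phi,a)$. Since $u_0$ commutes with all matrices, the linear part of
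$\cG$ acts on each matrix entry separately:
\begin{equation}
L(\phi,a)=(L_1\phi,\ L_2a+T\phi),\qquad L_1=\cL_e-1,\qquad L_2=\iota_ed,
\qquad T\phi=\iota_{\grad\phi}\cF_0.
\end{equation}
The kernel of $L_1$ consists of the functions of weight one, and $L_1$ is
invertible on the other weights. The one-forms of weight zero are of the form
$\pi^*v$ and are annihilated by $L_2$. In weight $n\geq1$ the formula
$na=d\iota_ea+\iota_eda$ shows that $L_2/n$ is a projector. The one-forms
therefore split as $\ker L_2\oplus\im L_2$, with
\begin{equation}
\ker L_2=\{\pi^*v+d\chi:\ \chi|_W=0\},\qquad
\im L_2=\{a:\ \iota_ea=0,\ \ a\mbox{ has no weight zero part}\},
\end{equation}
and $L_2=\cL_e$ is invertible on $\im L_2$.

The mixing term satisfies
\begin{equation}
T(\ker L_1)\subset\im L_2. \label{mix}
\end{equation}
First, $\iota_eT\phi=0$ by (\ref{V0}). Second, differentiating $\iota_e\cF_0=0$
on $W$ shows that $\cF_0$ vanishes there on contraction with any normal vector.
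For $\phi$ of weight one $\grad\phi$ is normal on $W$. Hence $T\phi$ vanishes on
$W$ and has no weight zero part.

It follows that the space of all $(\phi,a)$ is the direct sum
\begin{equation}
\ker L\oplus\im L. \label{split}
\end{equation}
To see this, suppose $L^2(\phi,a)=0$. Then $\phi\in\ker L_1$, and by (\ref{mix})
$L_2a+T\phi$ lies in $\im L_2\cap\ker L_2=0$. So $L(\phi,a)=0$, and the two
summands intersect trivially. Next, given any $(\phi,a)$, subtract a suitable
$L(\phi',0)$ to bring $\phi$ into $\ker L_1$. By (\ref{mix}) we then have
$L_2a+T\phi=L_2^2a'$ for some $a'$, and subtracting $L(0,a')$ leaves an element
of $\ker L$. This proves (\ref{split}), and with it the invertibility of $L$ on
$\im L$.

Only $T$, $\iota_ed$ and division by non-zero integers were used. The projectors
in (\ref{split}) and the inverse $L^{-1}$ are therefore local: each Taylor
coefficient of the result depends on finitely many derivatives of finitely many
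Taylor coefficients of the argument.

The elements of $\ker L$ are
\begin{equation}
\kappa=\bigl(\phi,\ \pi^*v+d\chi-\cL_e^{-1}T\phi\bigr), \label{kernel}
\end{equation}
with $\phi$ of weight one. They are labelled by a displacement
$\zeta^i=-(\grad\phi)^i|_W$, a world volume vector $v_a$, and a gauge parameter
$\chi$ vanishing on $W$. Up to gauge transformations this is the field content
we want.

\subsection{Existence and covariance}

Write $\cG=L+\cN_0+\cN_1$ as a function of $u-u_0$. Here $\cN_0$ and $\cN_1$ are
at least quadratic, and take values in $\ker L$ and $\im L$. We look for a graph
\begin{equation}
\cS=\{u_0+\kappa+f(\kappa):\ \kappa\in\ker L\},\qquad
f(\kappa)\in\im L,\qquad f=O(\kappa^2).
\end{equation}
The vector field $\cG$ is tangent to $\cS$ if and only if
\begin{equation}
Lf=f'(\kappa)\,\cN_0(\kappa+f)-\cN_1(\kappa+f), \label{rec}
\end{equation}
where $f'(\kappa)\,\cN_0$ is the derivative of $f$ in the direction $\cN_0$. At
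order $\kappa^n$ the right-hand side lies in $\im L$ and involves $f$ only to
order $n-1$. Hence (\ref{rec}) has a unique solution, obtained by iteration. It
is local and contains matrix products but no traces.

The construction refers to $u_0$, and so to the position of $W$. Nevertheless
$\cS$ is covariant: \emph{any transformation (\ref{bulk}) maps $\cS$ for the
background $(g,B)$ to $\cS$ for the transformed background.}

To prove this, work to first order in the parameter $\epsilon$ of the
transformation. The image of $\cS$, and the submanifold constructed in the new
background, are both first order deformations of $\cS$. We can write them as
graphs $f+\epsilon\nu_1$ and $f+\epsilon\nu_2$ with respect to the original
$u_0$ and the original splitting (\ref{split}). The series $\nu_1$ and $\nu_2$
take values in $\im L$, and may have constant and linear terms. The vector field
$\cG$ of the new background is tangent to both graphs, to the first by
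covariance of (\ref{G}) and to the second by construction. Subtracting the two
tangency conditions gives, for $\nu=\nu_1-\nu_2$,
\begin{equation}
L\nu=\nu'\cN_0+f'\cN_0'\,\nu-\cN_1'\,\nu. \label{rigid}
\end{equation}
If $\nu$ began at order $\kappa^n$, with $n\geq0$, the right-hand side would
begin at order $n+1$ or higher. Since $L$ is injective on $\im L$, this forces
$\nu=0$. The case $n=0$ is included, so the argument covers the diffeomorphisms
that move or tilt $W$.

We note for later use that any formal family of zeros of $\cG$ through $u_0$
lies in $\cS$. Write it as $u_0+\kappa+f(\kappa)+\nu$ with $\nu\in\im L$. Then
$L(f+\nu)=f'\cN_0-\cN_1$, with $\cN_0$ and $\cN_1$ evaluated at $\kappa+f+\nu$.
Subtracting (\ref{rec}) shows that $L\nu$ is of higher order than $\nu$, so
again $\nu=0$.

\section{The world volume fields and their transformations}

It remains to put coordinates on $\cS$ and fix the spacetime gauge freedom. Let
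$h(\sigma,y,z)$ be a matrix-valued Taylor series. We denote by
$\langle h\rangle$ the result of substituting $y^i\to X^i$ and
$z^i_a\to Z^i_a$, and symmetrising each Taylor coefficient with the matrices that
multiply it. Given $X$ and $V$, we impose on $u\in\cS$ and $Z$ the conditions
\begin{equation}
\langle Y^A\rangle=0,\qquad \langle\cV_a\rangle=V_a,\qquad
\langle\partial_{(i_1}\cdots\partial_{i_{n-1}}\cV_{i_n)}\rangle=0
\quad(n\geq1). \label{cond}
\end{equation}

By (\ref{V0}) and (\ref{Y0}) they hold for $u=u_0$ and $X=V=Z=0$. Their
linearisation in the unknowns $(\zeta,Z,v,\chi)$ is triangular. The condition on
$Y^i$ reads $X^i-\zeta^i=0$. The condition on $Y^i_a$ then determines $Z^i_a$,
by (\ref{Y0}). The condition on $\cV_a$ determines $v_a$. The last conditions
determine $\partial_{i_1}\cdots\partial_{i_n}\chi|_W$ for all $n\geq1$. No
differential equation has to be solved. At each higher order the same triangular
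system appears, with a source made of lower orders. So (\ref{cond}) has a unique
solution $u(X,V)$, and it is local. Our action is
\begin{equation}
\boxed{\ S[X,V]=I[Y,\cV]\Big|_{u=u(X,V)}\ } \label{S}
\end{equation}
with $Y$ given by (\ref{Y}). It is local and has a single trace.

A gauge transformation with $y$-independent parameter preserves (\ref{cond}),
provided $\delta X=i[X,\chi]$, $\delta Z=i[Z,\chi]$ and $\delta V=D\chi$. This is
the world volume $U(N)$ symmetry.

The variations of $u(X,V)$ with $X$ and $V$, together with the gauge
transformations with $\chi|_W=0$, span the tangent space of $\cS$ without
redundancy. This is true at zeroth order by (\ref{kernel}), and hence to all
orders by iteration. Now apply a transformation $(\xi,\Sigma)$ to $u(X,V)$. By
section 4.2 the result lies on the $\cS$ of the transformed background. There are
therefore unique local $\delta X$, $\delta V$ and $\chi$, with $\chi|_W=0$, such
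that
\begin{equation}
u(X+\delta X,V+\delta V;\,g+\delta g,B+\delta B)-u(X,V;\,g,B)
=\bigl(\cL_\xi\Phi+i[\Phi,\chi],\ \cL_\xi\cV-\Sigma+D\chi\bigr). \label{law}
\end{equation}
This defines the transformations of the world volume fields. They do not involve
$C$ or $m$, and $X$ and $V$ are inert under R-R transformations. The right-hand
side of (\ref{law}) is a symmetry of $I$, which proves (i).

The transformations (\ref{bulk}) form a Lie algebra in which the $U(N)$
transformations are an ideal. The commutator of two transformations (\ref{law})
thus differs from the transformation (\ref{law}) with the commutator parameters
by a field-dependent spacetime gauge transformation $\chi$. This difference maps
solutions of (\ref{cond}) to solutions. So does the $y$-independent
transformation $\chi|_W$. By the absence of redundancy just noted,
$\chi-\chi|_W=0$. The algebra therefore closes up to world volume $U(N)$
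transformations, with no use of field equations.

The conditions (\ref{cond}) are also covariant under constant affine
transformations of the $y^i$ and under reparametrisations of the $\sigma^a$, if
$X$, $Z$ and $V$ transform in the ordinary way. By uniqueness, (\ref{law})
reduces to the ordinary rule in these cases. In particular a constant transverse
$\xi^i$ gives $\delta X^i=-\xi^i$. This completes the proof of (ii).

There is a simplification when $B=0$ and $V=0$. Then $\cV_0=0$ and $T=0$, and
$\cG$ is tangent to the subspace $\cV=0$. Both (\ref{rec}) and (\ref{cond}) are
solved inside this subspace. Diffeomorphisms preserve it and need no compensating
$\chi$, so they close exactly on $X$ and $g$. This supplies, for infinitesimal
transformations, the rule assumed in \cite{BFLV}. For a flat metric the Killing
vectors give an exact action of the Poincar\'e algebra on the matrices
$X^i(\sigma)$, with linear rotations and translations. By (\ref{leading}) below,
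a boost of D0-branes is
$\delta X^i=\beta^it-\beta^jX^j\circ\dot X^i$ plus commutator terms. This proves
the conjecture of \cite{BKLV}.

\section{Comparison with the symmetrised trace}

\subsection{Counting commutators}

We keep $N$ arbitrary, so that no special matrix identities are used. By the
Poincar\'e-Birkhoff-Witt theorem, a polynomial in $X$, $V$ and their derivatives
is uniquely a sum of symmetrised products of nested commutators. The number
$n_c$ of commutators in a term is thus well defined, as was used in \cite{BKLV}.
It remains so under the trace. Indeed, cyclicity is generated by the vanishing
trace of the commutator of one field with a symmetrised product, and these
relations are homogeneous in $n_c$.

For a term with one potential $C_q$, $n_B$ factors of $B$ and $n_V$ factors of
$V$, differentiated or not, define the \emph{excess}
\begin{equation}
w=n_c-n_V-n_B-\tfrac12(q-p-1). \label{excess}
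\end{equation}
For terms proportional to $m$ we set $q=-1$. Counting form degrees shows that
every term of (\ref{myers}) has $w=0$.

To extract this grading, attach a bookkeeping factor $\hbar$ to each commutator.
The matrix product becomes a series
\begin{equation}
a*b=ab-\tfrac{i\hbar}2\{a,b\}+O(\hbar^2).
\end{equation}
Here $ab$ is the commutative product that merges two symmetrised products into
one, and $\{\,,\}$ is the Poisson bracket that extends $i[\,,]$ by the Leibniz
rule. Reversing the order of all factors changes the sign of each commutator, so
$b*a$ is obtained from $a*b$ by $\hbar\to-\hbar$. Consequently symmetrised
products and $i[\,,]/\hbar$ are series in $\hbar^2$.

Rescale also $V$, $\cV$, $B$, $\Sigma$ and $\chi$ by $1/\hbar$. Equations
(\ref{Y}), (\ref{G}), (\ref{cond}) and (\ref{law}) then involve only symmetrised
products and $i[\,,]/\hbar$, and $L$ is independent of $\hbar$. So $u(X,V)$, $Y$
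and the transformation laws are series in $\hbar^2$.

In (\ref{I}), take a term with $n_1$ factors $\psi DY$, $n_2$ factors
$\psi\psi[Y,Y]$, and $n_3$ explicit factors of $B$ or $d\cV+i\cV^2$. It
contributes only if $n_1+2n_2=r$ and $q+n_1+2n_3=r+p+1$. Its prefactor is then
$\hbar^{n_2-n_3}=\hbar^{(q-p-1)/2}$. The mass term gives the same with $q=-1$.
Comparing with (\ref{excess}),
\begin{equation}
S=S_0+S_2+S_4+\dots,
\end{equation}
where $S_w$ has excess $w$. Each term of $S_w$ contains at least $w$ commutators.
The leading term $S_0$ is obtained by carrying out the whole construction with
the commutative product and the Poisson bracket. Formula (\ref{master}) holds in
that setting too, since the trace annihilates Poisson brackets.

\subsection{The leading term}

With a commutative product, $\langle h\rangle$ is simply the value of $h$ at
$y=X$, $z=Z$. By (\ref{cond}), $Y$ and all components of $\cV-V$ vanish there.
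Taylor's theorem gives
\begin{equation}
Y^A=J^A{}_B\,Y_M^B,\qquad \cV=V+\alpha_AY_M^A, \label{ideal}
\end{equation}
for some functions $J^A{}_B$ and one-forms $\alpha_A$. Consider the interpolation
\begin{equation}
Y_s=J_sY_M,\qquad J_s=1+s(J-1),\qquad \cV_s=V+s\,\alpha_AY^A_M,
\qquad 0\leq s\leq1.
\end{equation}
By (\ref{Y0}) the constant term of $J_s$ is triangular with unit diagonal, so
$J_s$ is invertible. The superconnection along the path thus obeys
$\partial_s\bA=\beta_AY^A_s$, with $\beta_A$ independent of $k$. Since $k$ enters
$\bF$ only through $k_AY_s^A$, and the product is commutative,
\begin{equation}
\Tr\bigl(\partial_s\bA\;e^\bF\bigr)
=\frac{\partial}{\partial k_A}\Tr\bigl(\beta_A\,e^\bF\bigr).
\end{equation}
By (\ref{master}) the functional $I$ is independent of $s$. Together with
(\ref{IM}) this gives $S_0=S_M$.

The leading transformation laws follow in the same setting. Up to a world volume
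gauge transformation, the compensating parameter in (\ref{law}) is
$\chi=(y-X)^i\chi_i$. If $h(\sigma,y)$ vanishes at $y=X$, then at that point
\begin{equation}
\{h,\chi\}=-\partial_jh\;\chi_i\{X^i,X^j\},
\end{equation}
with a similar extra term if $h$ depends on $z$. Applying this to $Y$ and to
$\cV-V$, we find that $\chi$ contributes
\begin{equation}
\delta X^j=\chi_i\{X^i,X^j\},\qquad \delta\langle\cV_i\rangle=\chi_i,\qquad
\delta V_a=-\chi_iD_aX^i.
\end{equation}
The remaining terms of (\ref{law}) contribute
\begin{equation}
\delta X^j=-\xi^j+\xi^a\partial_aX^j,\qquad
\delta\langle\cV_\mu\rangle=\xi^b\partial_b\langle\cV_\mu\rangle
+V_b\,\partial_\mu\xi^b-\Sigma_\mu,
\end{equation}
all parameters being evaluated at $y=X$. Preserving $\langle\cV_i\rangle=0$ fixes
$\chi_i=\Sigma_i-V_b\partial_i\xi^b$. We add the two contributions and drop a
$U(N)$ transformation with parameter $\xi^bV_b$. The result is
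\begin{align}
\delta X^i&=-\xi^i+\xi^aD_aX^i+i\,\Sigma_j[X^j,X^i]+\dots,\nonumber\\
\delta V_a&=\xi^bF_{ba}-\Sigma_a-\Sigma_iD_aX^i+\dots, \label{leading}
\end{align}
where products are symmetrised and the dots are of order $\hbar^2$. This contains
(\ref{aij}) and completes the proof of (iii). A compensating transformation plays
a similar role in the Poisson formulation of \cite{HLW}.

\subsection{The first correction in an example}

Take a flat metric, $B=V=0$ and constant matrices $X^i$. Then
\begin{equation}
\Phi=\tfrac12\sum_i(y^i-X^i)^2,\qquad \cV=0
\end{equation}
is an exact zero of $\cG$, and so lies on $\cS$. It gives $Y=(y-X,z)$, which
satisfies (\ref{cond}) with $Z=0$. By (\ref{IM}), $S=S_M$ on these configurations
for any R-R background. The flat space R-R potential responsible for the
dielectric effect is thus uncorrected.

Now generate a small constant $B$-field with $\Sigma=\frac12b_{ij}y^idy^j$. The
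parameter $\chi=\frac12b_{ij}X^iy^j$ gives
$\delta\cV_j=-\frac12b_{ij}(y-X)^i$, which respects the gauge conditions in
(\ref{cond}). From $\delta Y^l=i[Y^l,\chi]$ and $\langle Y^l\rangle=0$ we find
\begin{equation}
\delta X^l=\tfrac i2\,b_{ij}\,X^i\circ[X^j,X^l].
\end{equation}
This has the form of the Seiberg-Witten map \cite{SW} for constant gauge fields.
By invariance, the action at first order in $b$ is the action at $b=0$ evaluated
at $X-\delta X$. For the background (\ref{test}) the Lagrangian is
\begin{equation}
L_S=\Tr c(X^3)-\tfrac{ib}2\Tr\Bigl(c'(X^3)
\bigl(X^1\circ[X^2,X^3]-X^2\circ[X^1,X^3]\bigr)\Bigr)+O(b^2).
\end{equation}
For $c$ of degree at most two this agrees with (\ref{LM}) to first order in $b$.
For cubic $c$, expanding the products gives
\begin{equation}
L_S-L_M=-\tfrac{ib}{12}\,c'''\,
\Tr\bigl(X^2\,[X^3,[X^3,[X^3,X^1]]]\bigr)+O(b^2). \label{corr}
\end{equation}
This term has excess two. On the configuration (\ref{sphere}) the trace equals
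$16i\varrho^5$, so (\ref{corr}) equals $8b\varrho^5$ and cancels (\ref{fail}).

\subsection{The Born-Infeld action}

The transformations (\ref{law}) also preserve a completion of the Born-Infeld
part of the action of \cite{Myers}. Let $I,K$ label the coordinates of
$\tilde M$, let $\varphi$ be the dilaton, and assume that
$\det(g+B)_{ab}\neq0$ on $W$. In analogy with the superdeterminant of \cite{HLW},
put
\begin{equation}
S_{BI}=-\int dx\,dz\,dk\ e^{-\varphi}\,
\STr\Bigl(e^{k_AY^A}\sqrt{|\det{\sf H}|}\Bigr),\qquad
{\sf H}=\begin{pmatrix}g_{IK}+\cF_{IK}&D_IY^B\\-D_KY^A&i[Y^A,Y^B]\end{pmatrix},
\label{BI}
\end{equation}
evaluated at $u(X,V)$. Here $g$ and $\cF$ are pulled back to $\tilde M$, and $D$
includes the connection that the metric induces on $\cE$. The square root is
expanded around its value at $u_0$. The entries of ${\sf H}$ are NS-NS invariant,
adjoint-valued tensors. The square root is a density on $\tilde M$, and under a
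change of frame of $\cE$ it compensates the Jacobian of the $k$-integral. Hence
(\ref{BI}) is invariant.

To identify its leading term, rescale $g$ and $\Phi$ by $1/\hbar$ along with $B$.
This leaves $\cG$ and $Y$ unchanged. With a commutative product the $k$-integral
gives $\delta(Y)$, and on its support (\ref{ideal}) implies
\begin{equation}
{\sf H}=\begin{pmatrix}1&\alpha\\0&J\end{pmatrix}{\sf H}_M
\begin{pmatrix}1&\alpha\\0&J\end{pmatrix}^{\!T},
\end{equation}
where ${\sf H}_M$ is the matrix for the fields (\ref{YM}). The factor $|\det J|$
cancels against $\delta(Y)=\delta(Y_M)/|\det J|$. In ${\sf H}_M$ each row and
column labelled by $z^i_a$ has a single entry $\pm1$, so these drop out together
with those labelled by $Y^i_a$. Add $D_aX^i$ times the row of $y^i$ to the row of
$\sigma^a$, and do the same for the columns. With $E=g+B$ and
$\Theta^{ij}=i[X^i,X^j]$ this gives
\begin{equation}
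\det\begin{pmatrix}P[E]_{ab}+F_{ab}&P[E]_{aj}&0\\P[E]_{ib}&E_{ij}&1\\
0&-1&\Theta\end{pmatrix}
=\det Q\;\det\Bigl(P\bigl[E_{ab}-E_{ai}(Q^{-1}\Theta)^{ij}E_{jb}\bigr]
+F_{ab}\Bigr),
\end{equation}
where $Q^i{}_j=\delta^i_j+\Theta^{ik}E_{kj}$ and $P$ acts on the indices $a,b$.
This is the determinant of \cite{Myers}.

\section{Conclusions}

We have constructed a non-Abelian Chern-Simons action with all the bosonic gauge
symmetries of the background, including general covariance, to all orders in
commutators. The expectation of \cite{AGJL} that new terms are required is
correct. The invariance found in \cite{AIJ,HLW} is the leading order of the exact
one, and (\ref{fail}) shows that it does not extend further without corrections.
At leading order the Romans mass enters only through $m\,\omega(V)$, in agreement
with \cite{GHT,AGJL}. To all orders it enters through the single Chern-Simons
form in (\ref{I}).

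The results concern formal power series and infinitesimal transformations. We
have not studied convergence or global questions. We also do not claim that the
completion is unique, since separately invariant terms can be built from $\Phi$
and $\cF$. Selecting the action of string theory among the invariant ones requires
further input, such as disk amplitudes or T-duality of the correction terms,
which we have not imposed.

\appendix
\section{Conventions}

We set $2\pi\alpha'=1$, omit the brane tension and the wedge symbol, and discard
total derivatives on $W$. The sum of the R-R potentials is $C$, and $m=0$ in Type
IIB. The field strengths are $e^{-B}(d\cA+m)$. The background transforms as
\begin{equation}
\delta g=\cL_\xi g,\qquad \delta B=\cL_\xi B+d\Sigma,\qquad
\delta\cA=\cL_\xi\cA+d\Lambda+d\Sigma\,\cA+m\Sigma.
\end{equation}
The last two terms amount to the massive transformation
$\delta C=m\Sigma e^{-B}$. Signs and normalisations differ from those of
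\cite{AGJL}. On the world volume $D=d+i[V,\cdot\,]$, $F=dV+iV^2$ and
$\iota_X=X^i\iota_i$, and
\begin{equation}
\omega(V)=\int_0^1dt\,\Tr\bigl(Ve^{\,t\,dV+it^2V^2}\bigr).
\end{equation}

The integral $\int_\cE$ is the integral of pseudodifferential forms \cite{BL}, of
which we need only the following elementary case. At each order in the fields the
integrand is $e^{k_AY_0^A}$ times a polynomial in $k$ and $\psi$, with
coefficients that are forms on $\tilde M$. We take the coefficient of
$\psi_1\cdots\psi_r$, set
\begin{equation}
\int dk\ k_{A_1}\cdots k_{A_n}\,e^{k_AY_0^A}
=(\partial_{A_1}\cdots\partial_{A_n}\delta)(Y_0), \label{kint}
\end{equation}
and integrate the top form over a neighbourhood of $y=z=0$ in $\tilde M$. Only
finitely many Taylor coefficients in $y$ and $z$ contribute. The overall sign is
fixed by $\int_\cE\alpha\,e^{\bd(\psi_AY_0^A)}=\int_W\alpha$. By (\ref{kint}), an
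infinitesimal change of $Y_0$ has the same effect as the same change of $Y-Y_0$.
Variations therefore do not depend on how $Y$ is split.

Total derivatives with respect to $x$, $z$, $dx$, $dz$ and $\psi$ integrate to
zero. So do those with respect to $k$, as one sees by differentiating the identity
$Y^A\delta(Y)=0$. The operator $\bd$ and the contraction with a vector field on
the space $(x,z,\psi)$ are both total derivatives in these variables. The same is
then true of a Lie derivative.

\end{document}
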